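# Feedback invariants of y″ = F(y, y′, u) from a single normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lychagin described the generators and syzygies of the algebra of feedback differential invariants of the control system $y''=F(y,y',u)$, and deduced a criterion for feedback equivalence. We give a short, self-contained proof of both results. Two explicit substitutions put every regular system into a unique normal form. This form is described by one function, whose Taylor coefficients are exactly the ordered invariant derivatives of Lychagin's first invariant.

## 1. Statements

Everything is real and smooth. Write $p=y'$ and identify a system with its right-hand side $F(y,p,u)$. Letter subscripts $y,p,u$ denote partial derivatives. A *feedback transformation* is a local map

$$\phi(y,p,u)=\bigl(Y(y),\,Y'(y)p,\,U(y,u)\bigr),\qquad Y'U_u\ne0 .$$

It takes $F$ to the system $\tilde F$ given by

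$$\tilde F\circ\phi=Y'F+Y''p^2. \tag{1}$$

As in [1], a *differential invariant* of order $\le n$ is a function of the $n$-jet of $F$ that is annihilated by the prolongations of all feedback vector fields $\alpha(y)\partial_y+\beta(y,u)\partial_u$. It may be defined only locally. Put

$$J=F_p-\frac{2F}{p},\qquad A=\frac p{F_u}\,\partial_u,\qquad P=p\,\partial_p,\qquad a=AJ=\frac{pF_{pu}}{F_u}-2,\qquad b=PJ .$$

A point, germ or jet is *regular* if $p$, $F_u$ and $a$ are nonzero there. We work only at regular points, and we define

$$X=p\,\partial_y+F\,\partial_p,\qquad T=X-\frac{XJ}{a}\,A,\qquad K=Tb+Jb,\qquad L=Ta+b .$$

The fields $A,T,P$ are Lychagin's derivations $\nabla_u,\nabla_y,\nabla_{y_1}$. The appendix compares our $K,L$ with his printed formulas. We shall check the commutation rules

$$[A,P]=(1+a)A,\qquad [A,T]=P-\frac La\,A,\qquad [T,P]=-T-JP+\frac Ka\,A. \tag{2}$$

The *basic invariants* are

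$$I_{000}=J,\qquad I_{ijk}=T^iA^jP^kJ\quad(i,j,k\ge0,\ \ j+k\ge1).$$

The order of $I_{ijk}$ is at most $i+j+k+1$. Indeed, $J$ and the coefficients of $A,P$ have order at most 1, and those of $T$ have order at most 2.

**Theorem 1** (the algebra of invariants; [1, Theorem 2]).

1. *Near a regular jet, or near a connected regular orbit, the algebra of differential invariants is generated by $J,K,L$ and their invariant derivatives. More precisely, the basic invariants are functionally independent, and every invariant of order $\le n$ is a smooth function of those with $i+j+k<n$.*

2. *Given the rules (2), all syzygies among the invariant derivatives of $J,K,L$ are generated by*

$$TJ=0,\qquad AK-PL+\frac{Pa+a-a^2}{a}\,L-\frac{Aa}{a}\,K=a(1+a)J-ab. \tag{3}$$

For a system $F$ on a domain $D$ of regular points, put

$$\sigma_F=(J,a,b,Aa,Ab,Pb,K,L):D\to\mathbb R^8,\qquad \Sigma_F=\sigma_F(D).$$

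Following [1], call $F$ a *regular system* if $\Sigma_F$ is a three-dimensional submanifold on which the first three coordinates of $\mathbb R^8$ are coordinates. Two systems are *locally feedback equivalent* if each germ of either is feedback equivalent to a germ of the other.

**Theorem 2** (equivalence; [1, Theorem 3]). *Two regular systems $F,G$ are locally feedback equivalent if and only if $\Sigma_F=\Sigma_G$. Moreover, if $\Sigma_F$ and $\Sigma_G$ coincide near a point $\sigma_F(x)=\sigma_G(x')$, then the germs $(F,x)$ and $(G,x')$ are feedback equivalent.*

### Previous work

The theorems, the invariant $J$ and the three derivations are due to Lychagin [1], and his is the only proof I know. It prolongs the action to all jet spaces, computes the orbit dimensions, and finds $K,L$ by an ansatz. Generation and completeness of the syzygies are then attributed to a dimension count and a symbol computation, which are not written out. The equivalence theorem is deduced from the structure of the algebra, using Tresse derivatives and a general-position argument that passes from formal to smooth equivalence.

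The same method is applied to other classes of systems in [2, 3]. The general Lie–Tresse theorem [4] gives finite generation but does not identify generators or syzygies. The moving-frame algorithms [5, 6] compute such data for a given pseudogroup, on the basis of a substantial general theory.

### What is new

Both theorems are derived from one elementary normal form, the Lemma of §3. The proof needs no prolongation formulas, orbit dimensions, symbols or formal equivalence, and it uses no theorem of Lie–Tresse or Cartan type. Its only tools are calculus and flows of vector fields. Theorem 2 no longer depends on Theorem 1.

The proof also gives slightly more. It produces an explicit independent basis in every order, made of derivatives of $J$ alone. It also determines the right-hand side of the second syzygy, which [1] leaves as an unspecified function $\Phi(J,a,b)$.

Several general ideas are borrowed. Coordinates built from successive flows are the classical canonical coordinates of the second kind, and related constructions give normal forms for other feedback problems in [7, 8]. Reading invariants from the Taylor series of a normal form is the principle of moving frames [5, 6]. Recovering generators from commutators is the "commutator trick" of [9]. The set $\Sigma_F$ is a classifying manifold in the sense of Cartan [10].

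## 2. The frame

**Invariance.** Dividing (1) by $(Y'p)^2$ gives

$$\frac{\tilde F}{\tilde p^{\,2}}\circ\phi=\frac1{Y'}\,\frac F{p^2}+\frac{Y''}{Y'^2}.$$

Since

$$J=p^2\,\partial_p(F/p^2), \tag{4}$$

differentiating in $p$ gives $\tilde J\circ\phi=J$. Clearly $\phi_*P=\tilde P$. Differentiating (1) in $u$ gives $(\tilde F_{\tilde u}\circ\phi)\,U_u=Y'F_u$, so $\phi_*A=\tilde A$.

Next, $X(Y)=Y'p$ and $X(Y'p)=\tilde F\circ\phi$. Thus $\phi_*X-\tilde X$ is a multiple of $\tilde A$. Since $T$ is the unique field that differs from $X$ by a multiple of $A$ and satisfies $TJ=0$, we get $\phi_*T=\tilde T$. Hence all derivatives of $J$ along $A,P,T$ are invariant, and so are $K$ and $L$.

**The rules (2).** First,

$$[A,P]=-P(p/F_u)\,\partial_u=(pF_{pu}/F_u-1)A=(1+a)A.$$

For the other two rules, use

$$Ay=Ap=Py=0,\qquad Ty=Pp=AF=p,\qquad Tp=F,\qquad PF=pJ+2F.$$

These show that $[A,T]-P$ and $[T,P]+T+JP$ annihilate $y$ and $p$, so both are multiples of $A$. Their values on $J$ are $-Ta-b=-L$ and $Tb+Jb=K$. Since $AJ=a$, this proves (2).

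**The relations (3).** The first holds by the definition of $T$. For the second, put $\kappa=K/a$ and $\lambda=L/a$. By (2),

$$\begin{aligned}
[A,[T,P]]&=-(1+a)P+\bigl(A\kappa+\lambda-(1+a)J\bigr)A,\\
[T,[P,A]]&=(1+a)P-\bigl(Ta+(1+a)\lambda\bigr)A,\\
[P,[A,T]]&=\bigl((1+a)\lambda-P\lambda\bigr)A.
\end{aligned}$$

The Jacobi identity gives $A\kappa-P\lambda+\lambda-Ta=(1+a)J$. Substituting $Ta=L-b$ and multiplying by $a$ gives the second relation.

## 3. The normal form

Write $e^{tZ}$ for the flow of a vector field $Z$. The *profile* of a regular germ $(F,x)$ is the germ at $0\in\mathbb R^3$ of

$$h(y,u,s)=J\bigl(e^{sP}e^{uA}e^{yT}x\bigr),$$

where the flow of $T$ is applied first. By §2, equivalent germs have the same profile. Differentiating at zero first in $s$, then in $u$, then in $y$, we obtain

$$\partial_y^i\partial_u^j\partial_s^kh(0)=(T^iA^jP^kJ)(x). \tag{5}$$

Since $TJ=0$ and $AJ\neq0$, every profile satisfies

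$$h(y,0,0)\ \text{is constant},\qquad h_u(0)\ne0. \tag{6}$$

Let $o$ be the point $(y,p,u)=(0,1,0)$.

**Lemma.** *A regular germ with profile $h$ is feedback equivalent to the germ at $o$ of*

$$N_h(y,p,u)=p^2\Bigl(u+\int_1^p h(y,u,\log q)\,\frac{dq}{q^2}\Bigr). \tag{7}$$

*Conversely, for every germ $h$ satisfying (6), the germ $(N_h,o)$ is regular and has profile $h$. In particular, two regular germs are equivalent if and only if their profiles agree.*

*Proof.* Along the curve $e^{tT}x$ we have $\dot y=p\ne0$ and $\dot p=F$. We make two feedback transformations.

- Take $Y$ to be the inverse function of $t\mapsto y(t)$, and $U=u$. Along the curve we now have $y=t$, hence $p=1$, hence $F=0$.
- Take $Y=y$ and $U=F(y,1,u)$, which is allowed because $F_u\ne0$. By (1), this does not change the values of $F$.

After these transformations $x=o$, and

$$F(y,1,u)=u,\qquad e^{tT}o=(t,1,0). \tag{8}$$

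For any system satisfying (8), we have $A=\partial_u$ on the plane $p=1$. Therefore $e^{sP}e^{uA}e^{yT}o=(y,e^s,u)$, and the profile at $o$ is

$$h(y,u,s)=J(y,e^s,u). \tag{9}$$

Integrating (4) from $p=1$ now gives $F=N_h$.

Conversely, let $h$ satisfy (6) and put $F=N_h$. Then $F(y,1,u)=u$, and (4) gives $J(y,p,u)=h(y,u,\log p)$. At $o$ we have $F_u=1$ and $a=h_u(0)\ne0$, so the germ is regular. On the line $p=1$, $u=0$ we have $X=\partial_y$ and $XJ=0$, so $T=\partial_y$ there. Thus (8) holds, and by (9) the profile is $h$. ∎

## 4. Proof of Theorem 2

Local equivalence implies $\Sigma_F=\Sigma_G$, because the components of $\sigma$ are invariant. The converse follows from the last assertion of the theorem, which we now prove.

Put $\tau=(J,a,b)$. By the definitions and the first rule in (2),

$$A\tau=(a,\,Aa,\,Ab),\qquad P\tau=(b,\,Ab-a-a^2,\,Pb),\qquad T\tau=(0,\,L-b,\,K-Jb).$$

The right-hand sides are functions of $\sigma$. Near $\sigma_F(x)=\sigma_G(x')$, the sets $\Sigma_F$ and $\Sigma_G$ are the same graph over the first three coordinates. So $\sigma$ is the same smooth function of $\tau$ for both systems.

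Consequently $\tau$ maps the fields $A,P,T$ of both systems to the same three vector fields $\bar A,\bar P,\bar T$ near $\tau_0=\tau_F(x)=\tau_G(x')$. Both profiles therefore equal the first coordinate of

$$e^{s\bar P}e^{u\bar A}e^{y\bar T}\tau_0 .$$

By the Lemma, the two germs are equivalent. ∎

## 5. Proof of Theorem 1

### Generators

Fix $n\ge2$. For a regular $n$-jet $z$, let $\iota(z)$ be the list of its basic invariants with $i+j+k<n$. For any list of numbers $c=(c_{ijk})$ with the same indices and with $c_{010}\neq0$, put

$$h_c=\sum c_{ijk}\frac{y^iu^js^k}{i!\,j!\,k!},\qquad \nu(c)=\text{the $n$-jet of $N_{h_c}$ at $o$}.$$

The polynomial $h_c$ satisfies (6). By (7), the $n$-jet of $N_h$ at $o$ is an affine function of the $(n-1)$-jet of $h$ at $0$. So the Lemma and (5) give

$$\iota(\nu(c))=c,\qquad z\ \text{is feedback equivalent to}\ \nu(\iota(z)). \tag{10}$$

The first statement shows that the basic invariants take arbitrary values, subject only to $a\ne0$. It also shows that $\iota$ is a submersion at each $\nu(c)$, and hence everywhere, by invariance. This proves independence.

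The second statement shows that every function $I$ of regular $n$-jets that is preserved by feedback transformations satisfies

$$I=(I\circ\nu)\circ\iota. \tag{11}$$

This is the required expression. If $I$ has order at most 1, then by (7) $I\circ\nu$ depends only on $c_{000}$. If $I$ has order 0, it is constant.

Now suppose that $I$ is defined only near a regular jet $z_0$ and is only infinitesimally invariant. Feedback transformations preserve $\iota$ and permute the feedback vector fields, so we may assume $z_0=\nu(c)$. Represent each nearby jet $z$ by $N_{h_c}$ plus a polynomial of degree at most $n$. The normalizing map $(Y_z,U_z)$ constructed in the Lemma then depends smoothly on $z$, and it is the identity for $z=z_0$. For $z$ close to $z_0$, the maps

$$\phi_t=(1-t)\,\mathrm{id}+t\,(Y_z,U_z),\qquad 0\le t\le1,$$

therefore define feedback transformations that move $z$ to $\nu(\iota(z))$ inside the domain of $I$. Each velocity $\dot\phi_t\circ\phi_t^{-1}$ is a feedback vector field. So $I$ is constant along this path, and (11) holds near $z_0$.

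Finally, the germ of a function $H$ with $I=H\circ\iota$ is unique, because $\iota$ is a submersion. It is therefore locally constant along an orbit, and one $H$ serves near the whole of a connected orbit. This proves part 1.

### Syzygies

We first spell out the statement. Regard the symbols $wJ,wK,wL$, where $w$ is a word in $A,P,T$, as independent variables. Consider smooth functions of finitely many of them, on the set $a=AJ\ne0$. The letters $A,P,T$ act on these functions by the chain rule. A *syzygy* is such a function that vanishes when evaluated on any regular germ.

Let $\mathcal S$ be the smallest ideal that is closed under $A,P,T$ and contains the relations (3) and the rules (2) applied to each variable. By §2, every element of $\mathcal S$ is a syzygy. We must prove the converse. Write $\equiv$ for congruence modulo $\mathcal S$.

**Claim.** *Each variable $\xi$ is congruent to a polynomial $r_\xi$ in $1/a$ and the basic variables $I_{ijk}$.*

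The rules (2) applied to $J$, together with $TJ\equiv0$, give

$$K\equiv TPJ+J\cdot PJ,\qquad L\equiv TAJ+PJ. \tag{12}$$

So it suffices to treat the variables $wJ$. We use induction on the length $m=|w|$, the case $m=0$ being trivial.

If $w$ ends in $T$, then $wJ\equiv0$. Otherwise, sort $w$ into the order $T^iA^jP^k$ by swapping adjacent letters that are out of order. The sorted word gives a basic variable. A letter $T$ moves only to the left, so it is never last.

A swap in $w_1Z_1Z_2w_2J$ produces the error $w_1[Z_1,Z_2]w_2J$. By (2) and the Leibniz rule, this error is congruent to a polynomial in the following:

- $1/a$ and variables $w'J$ with $|w'|<m$;
- if a $T$ was moved, variables $w'K$ or $w'L$ with $|w'|\le|w_1|$.

When a $T$ is moved, $w_2$ is nonempty, so $|w_1|\le m-3$. Then (12) expresses the variables of the second kind through those of the first. The induction hypothesis applies to these, which proves the Claim.

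Now let $R$ be a syzygy. Replace each nonbasic variable $\xi$ in $R$ by $r_\xi$, and call the result $R_0$. Integration along the segment between the two arguments, on which $a$ is constant, gives

$$R-R_0=\sum_\xi(\xi-r_\xi)\,Q_\xi$$

with smooth $Q_\xi$. Hence $R\equiv R_0$. Thus $R_0$ is a syzygy involving only basic variables. By (10) these take arbitrary values with $a\ne0$, so $R_0=0$ and $R\in\mathcal S$. The same argument applies to germs of syzygies, since $\iota$ is an open map. This proves part 2. ∎

## Appendix. Comparison with the formulas in [1]

This appendix only matches notation and is not used in the proofs. In [1], our $p,a,b,Aa,Ab,Pa,Pb$ are written $y_1,J_u,J_{y_1},J_{uu},J_{uy_1},J_{y_1u},J_{y_1y_1}$. The arXiv text has the following misprints.

- In the numerator of $\nabla_y$, read $f_{y_1y}$ for $f_{y_1u}$ and $y_1$ for $z$.
- The denominator of $J_u$ should be $f_u$.
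- In the second syzygy, read $J_u^2$ for $J_x^2$.
- In the formula for $K$, read $f_{yy_1y_1}$ for $f_{uy_1y_1}$ and $f_y$ for $f_u$, and reverse the sign of $J_{y_1u}$ in the second term. As printed, $K$ is not invariant under rescaling of $u$.

That text also specifies its two third-order generators in two different ways. Its commutation relations, compared with (2), give the pair

$$K'=K-Jb+\frac{(b-a)(Pb-b)}a,\qquad L'=Pb-L.$$

Its coordinate formulas, corrected as above, give the pair

$$K''=K-Jb+\frac{(a-b)(Pb+b)}a,\qquad L''=L+Pb.$$

To check the second pair, use $Ab=Pa+a+a^2$ and put $Q=b$ and $Q=a$ in

$$TQ=pQ_y+\frac Fp\,PQ-\frac{AQ}a\Bigl(pF_{py}-2F_y+\frac{Fb}p\Bigr).$$

Each pair is obtained from $(K,L)$ by an invertible substitution involving only $J,a,b,Pb$, which are derivatives of $J$ and components of $\sigma$. So Theorem 1(1) and Theorem 2 hold verbatim for either pair, and Theorem 1(2) holds after making the substitution in (2) and (3). With our choice of $K,L$, the second syzygy has exactly the form stated in [1].
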